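# Closed algebraic formulae for the low-energy heat kernel in quantum gravity and gauge theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Schwinger–De Witt expansion is computed to all orders on a general covariantly constant background. The metric may have any signature, the gauge group is arbitrary, and a parallel antisymmetric torsion is allowed, so that all naturally reductive spaces are included along with the symmetric ones. The heat kernel operator is represented by parallel transport along helices, which gives the kernel both on and off the diagonal. The diagonal is the exponential of a second order operator, linear in the curvatures, applied to one fixed function on the orthogonal group. Unlike the known generating functions, it does not refer to the holonomy algebra. We expand it and obtain every heat kernel coefficient as a sum of curvature contractions with explicit rational weights. As an application we find closed homogeneous manifolds which are not locally symmetric but have the same scalar heat invariants as symmetric spaces.

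## 1. Introduction

One-loop effective actions, anomalies and local spectral invariants are all obtained from the heat kernel [1–3]. For strong, slowly varying fields one needs this kernel to all orders in the curvature.

Let $M$ be a $d$-dimensional manifold with a metric $g$ of any signature, and let $V$ be a vector bundle with an arbitrary linear connection. We study the operator

$$F=-\Box+Q+m^2,\qquad \Box=g^{ab}\nabla_a\nabla_b, \tag{1.1}$$

and the kernel $U(t)$ of $\exp(-tF)$. In the Euclidean case this kernel determines the effective action $\frac12\log{\rm Det}\,F$. Latin indices refer to an orthonormal frame.

On tangent indices we let $\nabla$ be a metric connection with totally antisymmetric torsion $T_{abc}$. Our conventions are

$$[\nabla_a,\nabla_b]\varphi=\mathcal R_{ab}\varphi-T_{ab}{}^c\nabla_c\varphi,\qquad [\nabla_c,\nabla_d]v^a=R^a{}_{bcd}v^b-T_{cd}{}^e\nabla_ev^a, \tag{1.2}$$

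with $R_{ab}=R^c{}_{acb}$, $R=R^a{}_a$ and $|T|^2=T_{abc}T^{abc}$. The background is called *covariantly constant* if

$$\nabla_e T_{abc}=0,\qquad \nabla_e R_{abcd}=0,\qquad \nabla_e\mathcal R_{ab}=0,\qquad \nabla_e Q=0. \tag{1.3}$$

We shall prove that on every such background the heat kernel diagonal has the expansion $(4\pi t)^{-d/2}e^{-t(m^2+Q)}\Omega(t)$, where

$$\boxed{\ \Omega(t)=e^{ct}\exp(t\mathcal D)\,\hat A(\omega)\Big|_{\omega=0}\ } \tag{1.4}$$

and

$$c=\frac R8+\frac{|T|^2}{24},\qquad \mathcal D=R_{abcd}X^{ab}X^{cd}-2\mathcal R_{ab}X^{ab},\qquad \hat A(\omega)=\det\left(\frac{\omega/2}{\sinh(\omega/2)}\right)^{1/2}. \tag{1.5}$$

Here $\omega$ lies in the orthogonal Lie algebra $\mathfrak{so}$ of the tangent space. Functions of $\omega$ are regarded as functions of the group element $e^\omega$, and $X^{ab}=-X^{ba}$ are the right-invariant vector fields

$$A_{ab}X^{ab}f(e^\omega)=\frac d{ds}f(e^{sA}e^\omega)\Big|_{s=0},\qquad A\in\mathfrak{so}. \tag{1.6}$$

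The off-diagonal version of (1.4) is (6.3), and the explicit coefficients are (7.3).

Two remarks fix the scope of these results.

- Neither $\Box$ nor the geodesics depend on $T$. The torsion is an auxiliary field which enlarges the class of solvable metrics. For $T=0$ the conditions (1.3) describe locally symmetric spaces. For general $T$ they describe locally *naturally reductive* spaces [14], such as normal homogeneous spaces, Berger spheres and Heisenberg groups.
- All expansions are formal series. We determine their coefficients exactly and do not study exponentially small global terms.

## 2. Schwinger–De Witt asymptotic expansion

On an arbitrary background the diagonal of $U(t)$ has the expansion $(4\pi t)^{-d/2}e^{-tm^2}\sum_k(-t)^kb_k/k!$. The Hadamard–Minakshisundaram–De Witt–Seeley (HMDS) coefficients $b_k$ are universal polynomials in the curvatures and their derivatives. They have been computed through $b_5$ [2,3]. There are also formulae for general $k$ [4–6], but these leave powers of a differential operator, or a star-exponential, to be evaluated.

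Assume (1.3) from now on. Then $Q$ commutes with $\Box$ and factors out. Fix a point $o$, normal coordinates $y$ centred at $o$, and a local trivialization of $V$. We write

$$U(t|o,y)=(4\pi t)^{-d/2}e^{-y^2/4t}e^{-t(m^2+Q)}\,\Omega(t|y),\qquad \Omega(t|y)=\sum_{k\ge0}\frac{(-t)^k}{k!}a_k(y). \tag{2.1}$$

The maps $a_k(y):V_y\to V_o$ include the Van Vleck factor. In any signature they are determined by the heat equation in $y$ and by $a_0(0)=1$. We put $\Omega(t)=\Omega(t|0)$ and $a_k=a_k(0)$.

We need a characterization of (2.1) due to Weingart [5], which we derive in a form independent of the signature. Give $y$ and $\omega$ weight 1 and $t$ weight 2. Consider series in $y,\omega,t^{\pm1}$ whose weights are bounded below, with finitely many terms of each weight. The formal Gaussian average

$$\langle f\rangle_y=\exp(t\partial_y^2)f\big|_{y=0} \tag{2.2}$$

preserves weight and has three further properties.

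(i) *Integration by parts.* One has $\langle\partial_af\rangle_y=\langle y_af\rangle_y/2t$.

(ii) *Change of variables.* If $q(y,\omega)-y$ is a power series in $y,\omega$ with all terms of weight at least 2, then

$$\langle f(q)\rangle_q=\Big\langle e^{-(q^2-y^2)/4t}\det\Big(\frac{\partial q}{\partial y}\Big)f\big(q(y,\omega)\big)\Big\rangle_y. \tag{2.3}$$

To see this, pull back the form $e^{-q^2/4t}f\,dq$ by $y\mapsto y+s(q-y)$. The $s$-derivative of the result is the Lie derivative of a top form. It is therefore exact, and its average vanishes by (i).

(iii) *Nondegeneracy.* If $f=f(t,y)$ and $\langle f\varphi\rangle_y=0$ for every polynomial $\varphi(y)$, then $f=0$. Indeed, we may take $f$ homogeneous and set $t=1$. Then $0=\langle fe^{p\cdot y}\rangle_y=e^{p^2}(e^{\partial^2}f)(2p)$, and $e^{\partial^2}$ is invertible on polynomials.

Now put $I(t;\varphi)=\langle|g|^{1/2}\Omega(t|y)\varphi(y)\rangle_y$. The heat equation and (i) give $\partial_tI(t;\varphi)=I(t;\Box\varphi)$, while $I(0;\varphi)=\varphi(o)$. Hence

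$$\big(e^{t\Box}\varphi\big)(o)=\big\langle|g|^{1/2}(y)\,\Omega(t|y)\,\varphi(y)\big\rangle_y. \tag{2.4}$$

By (iii), this identity determines $\Omega(t|y)$ as a series in $t$ and $y$.

## 3. Low-energy approximation

The conditions (1.3) define the zeroth order of the low-energy approximation. In flat space $\Omega(t)$ is Schwinger's determinant, extended to Yang–Mills fields by Avramidi [7]. For scalars on symmetric spaces, Avramidi [1,8] expressed $\Omega(t)$ as a Gaussian average over the holonomy algebra. In [1] he asked for the explicit coefficients, for the case where all curvatures are present, and for the continuation to Lorentzian signature.

The closest later result is his formula for the diagonal on homogeneous bundles with compact gauge group over Riemannian symmetric spaces [9]. For noncompact type, Bismut's formula for orbital integrals [10] contains an exact version of this average. On a normal homogeneous space $G/H$ one can integrate the heat kernel of $G$ over $H$ [11]. Hong [13] combined this with the Duflo isomorphism to compute the index density. He followed Berline and Vergne [12], in whose work $\hat A$ arises as a function on the structure algebra. We use the group average of [1] and, as in [13], the Duflo isomorphism.

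The generating functions of [1,8,9] involve the metric and the structure constants of the holonomy algebra, which are not polynomials in the curvature. For example, they contain the scalar curvature $R_H$ of the holonomy group. On $S^d$ this equals $(d-2)R/4$, so it is not a universal multiple of $R$. Such quantities must cancel from every $a_k$. Our derivation performs this cancellation to all orders at once.

We shall use the integrability conditions of (1.3). Let $\mathfrak m=T_oM$, and for $x,y\in\mathfrak m$ put

$$K(x,y)=\big(R(x,y),\mathcal R(x,y)\big)\in\mathfrak{so}\oplus{\rm End}\,V_o.$$

The Ricci and Bianchi identities give

$$K(x,y)\ \text{annihilates the tensors }T_{abc},\ R_{abcd},\ \mathcal R_{ab},\ Q, \tag{3.1}$$

$$\sum_{\rm cyc}R(x,y)z=\sum_{\rm cyc}T(T(x,y),z),\qquad \sum_{\rm cyc}K(T(x,y),z)=0. \tag{3.2}$$

With its index lowered, the right side of the first equation in (3.2) is a 4-form. Thus $R_{abcd}$ is the sum of a 4-form and a tensor with the Riemann symmetries. In particular,

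$$R_{abcd}=R_{cdab}. \tag{3.3}$$

## 4. Algebraic approach

Let $\mathfrak h_0$ be the span of the $K(x,y)$, and let $\pi:\mathfrak h_0\to\mathfrak{so}$ be the projection. By (3.1) and (3.2), $\mathfrak h_0$ is a Lie algebra, and so is $\mathfrak g_0=\mathfrak m\oplus\mathfrak h_0$ with

$$[x,y]=-T(x,y)-K(x,y),\qquad [L,x]=\pi(L)x\quad(L\in\mathfrak h_0). \tag{4.1}$$

This is Nomizu's construction [14]. Every solution of (3.1), (3.2) comes from a background, namely the local quotient defined by $(\mathfrak g_0,\mathfrak h_0)$ with its canonical connection.

Consider the holonomy bundle, which consists of the frames of $TM\oplus V$ obtained by parallel transport of a frame at $o$. The components of the curvatures are constant on it. Its horizontal fields $P_a$ and its vertical fields satisfy (4.1). Sections of $V$ become $V_o$-valued functions, on which the enveloping algebra $\mathcal U(\mathfrak g_0)$ acts by

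$$P_{a_1}\cdots P_{a_n}\varphi=\nabla_{a_1}\cdots\nabla_{a_n}\varphi,\qquad uK_{ab}\,\varphi=-\mathcal R_{ab}\,u\varphi\quad\big(u\in\mathcal U(\mathfrak g_0)\big). \tag{4.2}$$

We identify $\Box$ with $P_aP^a$.

The algebra $\mathfrak g_0$ need not have an invariant metric. The difficulty comes from $\mathfrak z=\ker\pi$. This ideal is central, because it commutes with $\mathfrak m$ and $\mathfrak m$ generates $\mathfrak g_0$. For $\lambda\in\mathfrak z^*$ put $\mathfrak g_\lambda=\mathfrak g_0/\ker\lambda$.

**Lemma.** *Each quotient $\mathfrak g_0/\ker\lambda$ embeds in a finite-dimensional Lie algebra $\mathfrak g=\mathfrak m\oplus\mathfrak h$ with a nondegenerate invariant symmetric form $B$ extending the metric of $\mathfrak m$. Here $\mathfrak h=\mathfrak m^\perp$ is a subalgebra containing the image of $\mathfrak h_0$, and $[\mathfrak h,\mathfrak m]\subset\mathfrak m$.*

*Proof.* If $\lambda$ vanishes, the quotient is $\bar{\mathfrak g}=\mathfrak m\oplus\mathfrak k$ with $\mathfrak k=\pi(\mathfrak h_0)$. Following Kostant [15], set $B(\mathfrak m,\mathfrak k)=0$ and

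$$B\big(R(x,y),A\big)=g(x,Ay),\qquad A\in\mathfrak k.$$

This is well defined and symmetric by (3.3), and it is clearly nondegenerate. The form $B([\cdot,\cdot],\cdot)$ equals $-T$ on three vectors of $\mathfrak m$. It satisfies $B([x,y],A)=g(Ax,y)=B([A,x],y)$, it vanishes when exactly one argument is in $\mathfrak m$, and it is antisymmetric on $\mathfrak k$ by (3.1). So $B$ is invariant.

If $\lambda\ne0$, then $\mathfrak g_\lambda=\bar{\mathfrak g}\oplus\mathbb RZ$ is a central extension. Lifting $\mathfrak k$ into the image of $\mathfrak h_0$, we get a cocycle $\psi$ with $\psi(\mathfrak m,\mathfrak k)=0$. Write $\psi(\xi,\xi')=B(\delta\xi,\xi')$. The map $\delta$ is antisymmetric and preserves $\mathfrak m$ and $\mathfrak k$. The cocycle identity says that it is a derivation of $\bar{\mathfrak g}$. Since $\psi(\delta\xi,\xi')+\psi(\xi,\delta\xi')=0$, we may adjoin a generator $Z'$ with

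$$[Z',\xi]=\delta\xi,\qquad [Z',Z]=0.$$

Put $B(Z,Z')=1$, and let all other products involving $Z$ or $Z'$ vanish. Then $B([\xi,\xi'],Z')=B([Z',\xi],\xi')$, so $B$ remains invariant. This is the double extension of Medina and Revoy [16]. We take $\mathfrak h=\mathfrak k\oplus\mathbb RZ\oplus\mathbb RZ'$. ∎

By the Poincaré–Birkhoff–Witt theorem, an element of $\mathcal U(\mathfrak g_0)$ is a sum of ordered monomials in a complement of $\mathfrak z$, whose coefficients are polynomials on $\mathfrak z^*$. If its image in $\mathcal U(\mathfrak g_0/\ker\lambda)$ is zero, these polynomials vanish at $\lambda$. Therefore *an identity in $\mathcal U(\mathfrak g_0)$ holds as soon as it holds in all the algebras $\mathcal U(\mathfrak g)$ given by the Lemma.*

Fix such a $\mathfrak g$. Write $\pi(L)={\rm ad}\,L|_{\mathfrak m}$ for $L\in\mathfrak h$, and let $L_i,L^i$ be dual bases of $\mathfrak h$. Invariance of $B$ gives $B(K_{ab},L)=\pi(L)_{ab}$, whence

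$$K_{ab}=\pi(L_i)_{ab}L^i,\qquad R_{abcd}=\pi(L_i)_{ab}\,\pi(L^i)_{cd}. \tag{4.3}$$

The Casimir elements satisfy

$$C_{\mathfrak g}=\Box+C_{\mathfrak h},\qquad C_{\mathfrak h}=L_iL^i,\qquad [C_{\mathfrak g},C_{\mathfrak h}]=0. \tag{4.4}$$

For $\mathfrak a=\mathfrak g$ or $\mathfrak h$, put $R_{\mathfrak a}=\frac14C_{ABC}C^{ABC}$, where $C_{ABC}$ are the structure constants of $\mathfrak a$. Splitting the indices and using (4.3), we find

$$\tfrac16(R_{\mathfrak g}-R_{\mathfrak h})=\tfrac1{24}\big(|T|^2+3R\big)=c. \tag{4.5}$$

## 5. Heat kernel operator

For $q\in\mathfrak m$ and arbitrary $\omega\in\mathfrak{so}$, define the ordered exponential $W(q,\omega)=W_1$ by

$$\frac{dW_s}{ds}=W_s\,(e^{s\omega}q)^aP_a,\qquad W_0=1. \tag{5.1}$$

Define a linear operator $N(q,\omega)$ on $\mathfrak m\oplus\mathfrak{so}$ by

$$N(q,\omega)(x,A)=\big(\omega x-T(q,x)-Aq,\ \ [\omega,A]-R(q,x)\big). \tag{5.2}$$

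With $S(z)=\sinh(z/2)/(z/2)$, put

$$J(q,\omega)=\left(\frac{\det_{\mathfrak m\oplus\mathfrak{so}}S(N(q,\omega))}{\det_{\mathfrak{so}}S({\rm ad}\,\omega)}\right)^{1/2}. \tag{5.3}$$

The Taylor coefficients of $J$ are polynomials in $T_{abc}$ and $R_{abcd}$.

**Theorem 1.** *On every background (1.3), as power series in $t$,*

$$e^{t\Box}\varphi=e^{ct}\exp(t\mathcal D)\,\big\langle J(q,\omega)W(q,\omega)\varphi\big\rangle_q\Big|_{\omega=0}. \tag{5.4}$$

*Proof.* For a series $f(\omega)$ with values in the enveloping algebra, set

$$\tilde{\mathcal D}f=R_{abcd}X^{ab}X^{cd}f+2(X^{ab}f)K_{ab}.$$

By (4.2), $(\tilde{\mathcal D}f)\varphi=\mathcal D(f\varphi)$. It is thus enough to prove

$$e^{t\Box}=e^{ct}\exp(t\tilde{\mathcal D})\langle JW\rangle_q\big|_{\omega=0}. \tag{5.5}$$

At each order in $t$ this is an identity in $\mathcal U(\mathfrak g_0)$, so by Section 4 we may work in $\mathcal U(\mathfrak g)$.

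*Group averages.* For a finite-dimensional Lie algebra $\mathfrak a$, let $j_{\mathfrak a}(k)=\det S({\rm ad}\,k)$. Duflo's theorem [17] states that

$$p\mapsto p(\partial_k)\big[j_{\mathfrak a}^{1/2}(k)e^k\big]_{k=0}$$

is an algebra isomorphism from the invariants of the symmetric algebra onto the centre of $\mathcal U(\mathfrak a)$. Take $\mathfrak a=\mathfrak g$ or $\mathfrak h$. Since $j_{\mathfrak a}^{1/2}=1+\frac1{48}{\rm tr}({\rm ad}\,k)^2+\cdots$, the quadratic invariant is sent to $C_{\mathfrak a}-R_{\mathfrak a}/6$. Exponentiating, we get

$$e^{tC_{\mathfrak a}}=e^{tR_{\mathfrak a}/6}\big\langle j_{\mathfrak a}^{1/2}(k)e^k\big\rangle_k, \tag{5.6}$$

where the average is (2.2) for the form $B$.

For $\mathfrak a=\mathfrak h$ we read (5.6) as an equality of distributions supported at the identity. Let $Y_i$ be the right-invariant fields generated by $L_i$. For every formal function $f$ on the group of $\mathfrak h$ we then have

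$$\big\langle j_{\mathfrak h}^{1/2}(\eta)f(e^\eta)\big\rangle_\eta=e^{-tR_{\mathfrak h}/6}\exp(tY_iY^i)f\big|_{\eta=0}. \tag{5.7}$$

*Factorization of the integrand.* Write $k=q+\eta$ with $q\in\mathfrak m$ and $\eta\in\mathfrak h$. The product $e^{s(q+\eta)}e^{-s\eta}$ solves (5.1) with $\omega=\pi\eta$, so

$$e^{q+\eta}=W(q,\pi\eta)\,e^\eta. \tag{5.8}$$

The map $1\oplus\pi:\mathfrak g\to\mathfrak m\oplus\mathfrak{so}$ intertwines ${\rm ad}(q+\eta)$ with $N(q,\pi\eta)$. The map $\pi:\mathfrak h\to\mathfrak{so}$ intertwines ${\rm ad}\,\eta$ with ${\rm ad}\,\pi\eta$. Both maps have kernel $\ker\pi$, on which the induced operator is ${\rm ad}\,\eta$. Both have cokernel $\mathfrak{so}/\pi(\mathfrak h)$, on which it is ${\rm ad}\,\pi\eta$. The ratio of determinants on source and target is the ratio of those on kernel and cokernel, so it is the same for the two maps. This gives

$$j_{\mathfrak g}(q+\eta)=j_{\mathfrak h}(\eta)\,J^2(q,\pi\eta). \tag{5.9}$$

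Insert (5.8) and (5.9) into (5.6) for $\mathfrak g$, and then apply (5.7) and (4.5). The result is

$$e^{tC_{\mathfrak g}}=e^{ct}\exp(tY_iY^i)\Big[\langle JW\rangle_q(\pi\eta)\;e^\eta\Big]_{\eta=0}. \tag{5.10}$$

*Elimination of $\mathfrak h$.* We have $Y_ie^\eta=L_ie^\eta$. On functions of $\pi\eta$, the field $Y_i$ acts as $\pi(L_i)_{ab}X^{ab}$. The Leibniz rule and (4.3) give

$$Y_iY^i\big[f(\pi\eta)e^\eta\big]=\big(\tilde{\mathcal D}f+fC_{\mathfrak h}\big)(\pi\eta)\,e^\eta.$$

Right multiplication by $C_{\mathfrak h}$ commutes with $\tilde{\mathcal D}$, because $C_{\mathfrak h}$ commutes with $K_{ab}$. Hence the right side of (5.10) is the right side of (5.5) multiplied on the right by $e^{tC_{\mathfrak h}}$. Cancelling this factor by (4.4) proves (5.5). ∎

## 6. Heat kernel in naturally reductive spaces

Consider the *helix* which starts at $o$ and has velocity $e^{s\omega}q$, $0\le s\le1$, in a frame that is $\nabla$-parallel along the curve. Let $y(q,\omega)$ be its endpoint. Let $\mathcal P(q,\omega)$ be parallel transport in $V$ along the helix back to $o$.

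The horizontal lift of the helix is an integral curve of $(e^{s\omega}q)^aP_a$. Iterated integration along it gives, as Taylor series,

$$\big(W(q,\omega)\varphi\big)(o)=\mathcal P(q,\omega)\,\varphi\big(y(q,\omega)\big). \tag{6.1}$$

Moreover,

$$y(q,\omega)=\frac{e^\omega-1}{\omega}\,q+O(q^2). \tag{6.2}$$

This relation has an inverse $q=q(y,\omega)$, which satisfies the hypothesis of (2.3).

**Theorem 2.** *On every background (1.3), as series in $t$ and $y$,*

$$\Omega(t|y)=e^{ct}|g|^{-1/2}(y)\exp(t\mathcal D)\left[e^{-(q^2-y^2)/4t}\,J(q,\omega)\det\Big(\frac{\partial q}{\partial y}\Big)\,\mathcal P(q,\omega)\right]_{\omega=0}, \tag{6.3}$$

*where $q=q(y,\omega)$ and $\mathcal D$ acts at fixed $y$. On the diagonal this reduces to (1.4).*

*Proof.* Substitute (6.1) into (5.4) and change variables by (2.3). The operator $\mathcal D$ has order two, so $\exp(t\mathcal D)|_{\omega=0}$ does not lower weights, and it commutes with the average over $y$. Thus the right side of (6.3) is a series of the kind considered in Section 2, and it satisfies (2.4). By (iii) it equals $\Omega(t|y)$. In particular, its negative powers of $t$ cancel.

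At $y=0$ we have $q=0$ and $\mathcal P=1$. Since $N(0,\omega)=\omega\oplus{\rm ad}\,\omega$, we get $J=\hat A^{-1}$. From (6.2) and $\det e^{\omega/2}=1$ we get $\det(\partial q/\partial y)=\hat A^2$. The bracket therefore equals $\hat A$. ∎

Both generating functions of [1] are special cases. In flat space with $T=0$ the matrices $\mathcal R_{ab}$ commute, and $\exp(t\mathcal D)$ is the shift to $\omega=-2t\mathcal R$. This gives

$$\Omega(t)=\det\left(\frac{t\mathcal R}{\sinh t\mathcal R}\right)^{1/2}. \tag{6.4}$$

If instead $\mathcal R_{ab}=0$, then $\mathfrak h$ is the holonomy algebra, and (5.7) turns (1.4) into

$$\Omega(t)=\exp\Big\{\Big(\frac R8+\frac{|T|^2}{24}+\frac{R_{\mathfrak h}}6\Big)t\Big\}\big\langle j_{\mathfrak h}^{1/2}(\eta)\hat A(\eta)\big\rangle_\eta. \tag{6.5}$$

For $T=0$ this is formula (8.30) of [1]. It therefore holds for symmetric spaces of every type and signature, as was expected there. This includes spaces that have no Riemannian real form and so cannot be reached by Wick rotation.

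## 7. Explicit form of the HMDS-coefficients

Put $\Theta_k=\mathcal D^k\hat A|_{\omega=0}$. By (1.4),

$$a_k=(-1)^k\sum_{j=0}^k\binom kj c^{k-j}\,\Theta_j. \tag{7.1}$$

Consider the $2^k$ ordered products of $k$ factors, each equal to $R_{abcd}$ or $2\mathcal R_{ab}$, with all indices free. Number the antisymmetric index pairs from left to right, two for each $R$ and one for each $\mathcal R$. Each product is then a matrix-valued tensor $E_{a_1b_1\dots a_nb_n}$, with $k\le n\le2k$.

For a cycle of a permutation $\sigma\in S_n$, let $l$ be its length, and let $e$ be the number of its elements $i$ with $\sigma(i)<i$. If $\sigma$ has no fixed points, put

$$w(\sigma)=\prod_{\rm cycles}w_{l,e},\qquad w_{l,e}=\frac12\int_0^1\binom{s+l-e-1}{l}\,ds. \tag{7.2}$$

**Theorem 3.** *On every background (1.3), the HMDS-coefficients are given by (7.1), with $\Theta_0=1$ and*

$$\boxed{\ \Theta_k=\sum_E\ \sum_{\substack{\sigma\in S_n\\ \sigma(i)\ne i}}w(\sigma)\,E_{a_1b_1\dots a_nb_n}\prod_{i=1}^n g^{b_ia_{\sigma(i)}}\ } \tag{7.3}$$

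The weights do not depend on the dimension, the signature or the bundle. The count of descents in the proof is similar to the one used for the Campbell–Hausdorff series [18].

*Proof.* Write $X_A=A_{ab}X^{ab}$. Since $\hat A$ is invariant under inversion in the group,

$$X_{A_1}\cdots X_{A_n}\hat A\big|_{\omega=0}=(-1)^n\,\partial_{s_1}\cdots\partial_{s_n}\hat A\big(e^{s_1A_1}\cdots e^{s_nA_n}\big)\Big|_{s=0}. \tag{7.4}$$

The sign $(-1)^n$ converts each factor $-2\mathcal R$ in $\mathcal D^k$ into $2\mathcal R$.

Work modulo $s_i^2$. The group element in (7.4) is then $1+u$, where $u$ is the sum of all nonempty products of the $s_iA_i$ taken in increasing order. Also $\log\hat A={\rm tr}f(u)$, where

$$f(u)=-\tfrac12\log S\big(\log(1+u)\big)=\sum_{r\ge2}f_ru^r,\qquad f'(u)=\frac1{2(1+u)}\Big(\frac1{\log(1+u)}-\frac1u-\frac12\Big).$$

Fix a set $I$ of $l$ indices. A term of ${\rm tr}\,u^r$ proportional to $\prod_{i\in I}s_i$ is a sequence of $r$ increasing blocks which partition $I$. Such a sequence is specified by a cyclic order on $I$, a set of $r$ cuts containing its $e$ descents, and a choice of first block. The trace of the $A_i$ in a given cyclic order therefore enters $\log\hat A$ with coefficient

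$$\sum_r rf_r\binom{l-e}{r-e}=[u^{l-1}]\,f'(u)(1+u)^{l-e}=\frac12[u^l]\,(1+u)^{l-e-1}\Big(\frac u{\log(1+u)}-1-\frac u2\Big).$$

There is no term with $l=1$. For $l\ge2$ we have $1\le e\le l-1$, so $(1+u)^{l-e-1}(1+u/2)$ is a polynomial of degree less than $l$ and does not contribute. Since

$$\frac{u}{\log(1+u)}=\int_0^1(1+u)^s\,ds,$$

the remaining coefficient is $w_{l,e}$.

Finally, exponentiating $\log\hat A$ sums over the partitions of $\{1,\dots,n\}$ into cyclically ordered sets of size at least two. These are the permutations without fixed points, and (7.3) follows. ∎

The first weights are

$$w_{2,1}=-\tfrac1{24},\qquad w_{3,2}=-w_{3,1}=\tfrac1{48},\qquad w_{4,1}=w_{4,3}=-\tfrac{19}{1440},\qquad w_{4,2}=\tfrac{11}{1440}.$$

They give

$$\begin{aligned}\log\Omega(t)={}&\Big(\frac R6+\frac{|T|^2}{24}\Big)t\\&+\Big(\frac{R_{abcd}R^{abcd}}{576}+\frac{11R_{abcd}R^{bcda}}{1440}-\frac{R_{ab}R^{ab}}{180}+\frac{\mathcal R_{ab}\mathcal R^{ab}}{12}\Big)t^2+O(t^3).\end{aligned} \tag{7.5}$$

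The first coefficient is one sixth of the Levi-Civita scalar curvature $R+|T|^2/4$, as it must be. For $T=0$ the Bianchi identity gives $R_{abcd}R^{bcda}=\frac12R_{abcd}R^{abcd}$. The two Riemann terms then combine to De Witt's $R_{abcd}R^{abcd}/180$ [2].

The polynomials (7.1), (7.3) make sense on any background, and they give its low-energy limit in the following sense.

**Corollary 1.** *Drop the assumption (1.3). Suppose that at a point the frame components of $T_{abc},R_{abcd},\mathcal R_{ab},Q$ are bounded by 1, and those of their covariant derivatives of orders $1,\dots,2k$ are bounded by $\varepsilon\le1$. Let $a_n$ be defined by (7.1), (7.3). Then*

$$\Big|\,b_k-\sum_{n=0}^k\binom knQ^{k-n}a_n\Big|\le C\varepsilon^\alpha, \tag{7.6}$$

*where $C$ and $\alpha>0$ depend only on $k$, $d$ and the rank of $V$.*

*Proof.* Up to $O(\varepsilon)$, the difference in (7.6) is a fixed matrix-valued polynomial $p$ in the undifferentiated fields. Every solution of (3.1), (3.2) comes from a background (1.3), so $p$ vanishes on these solutions by Theorem 3. Let $h$ be the sum of the squares of the component equations in (3.1), (3.2). The Łojasiewicz inequality [19] says that if $p$ vanishes wherever $h$ does, then $|p|^N\le C'h$ on a compact cube, for some $N$ and $C'$. The general Ricci and Bianchi identities give $h=O(\varepsilon^2)$. ∎

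## 8. Heat invariants and local symmetry

Formula (1.4) shows that, for given $R_{abcd}$ and $\mathcal R_{ab}$, *the torsion enters the diagonal only through the factor $\exp(t|T|^2/24)$.* We apply this to the scalar Laplacian.

For $\kappa\ge0$ and $\tau>0$, let $\Sigma_{\kappa,\tau}$ be the Berger sphere: the group $SU(2)$ with a left-invariant orthonormal frame satisfying

$$[e_1,e_2]=2\tau e_3,\qquad [e_2,e_3]=\mu e_1,\qquad [e_3,e_1]=\mu e_2,\qquad \mu=2\tau+\frac\kappa{2\tau}.$$

Its volume is $32\pi^2\tau/(\kappa+4\tau^2)^2$. Its Levi-Civita Ricci eigenvalues are $\kappa+2\tau^2,\ \kappa+2\tau^2,\ 2\tau^2$. A locally symmetric Riemannian 3-manifold is either Einstein or has a zero Ricci eigenvalue. Hence $\Sigma_{\kappa,\tau}$ is not locally symmetric for $\kappa>0$.

Define a connection by $\nabla_{e_3}e_1=\frac\kappa{2\tau}e_2$ and $\nabla_{e_3}e_2=-\frac\kappa{2\tau}e_1$, all other derivatives of the frame being zero. Its torsion is $T_{abc}=-2\tau\epsilon_{abc}$, and its only independent curvature component is $R_{1212}=\kappa$. Both tensors have constant components and are invariant under rotations of the $(e_1,e_2)$-plane, so they are parallel.

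Let $S^n_\kappa$ denote the round sphere of curvature $\kappa$. The curvature tensor just found is that of $S^2_\kappa\times\mathbb R$, and $|T|^2=24\tau^2$. Therefore

$$\Omega_{\Sigma_{\kappa,\tau}}(t)=e^{\tau^2t}\,\Omega_{S^2_\kappa}(t),\qquad \Omega_{S^3_{\tau^2}}(t)=e^{\tau^2t}, \tag{8.1}$$

the second equation being the case $\kappa=0$.

**Corollary 2.** *The full sequence of scalar heat invariants does not determine whether a closed homogeneous Riemannian manifold is locally symmetric. This already fails in dimension 5, and it fails for simply connected manifolds in dimension 9.*

*Proof.* The heat trace of a closed homogeneous manifold has the expansion $(4\pi t)^{-d/2}{\rm vol}(M)\,\Omega(t)$, and $\Omega$ is multiplicative under products. Let $\kappa>0$. By (8.1), the manifolds

$$\Sigma_{\kappa,\tau}\times\mathbb T^2\qquad\text{and}\qquad S^2_\kappa\times S^3_{\tau^2}$$

have the same $\Omega$. Their volumes agree for a suitable area of the flat torus $\mathbb T^2$.

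Likewise, for $u>0$ the simply connected manifolds

$$(\Sigma_{4u,1})^3\qquad\text{and}\qquad (S^2_{4u})^3\times S^3_3$$

have the same $\Omega$. Their volumes are $8\pi^6/(1+u)^6$ and $2\pi^5/(3\sqrt3\,u^3)$. These agree when

$$\frac{u^3}{(1+u)^6}=\frac1{12\sqrt3\,\pi}.$$

The left side takes every value in $(0,1/64]$, and $12\sqrt3\,\pi>65$. So a solution exists. ∎

By contrast, four heat invariants detect local symmetry among closed locally homogeneous 3-manifolds [20]. Noncompact examples of coinciding coefficients are familiar from the harmonic spaces of Damek and Ricci [21]. We do not claim that the pairs above are isospectral.

## 9. Conclusion

We have obtained the whole Schwinger–De Witt expansion, on and off the diagonal, for every background (1.3). This extends the generating functions of [1,9] from Riemannian symmetric spaces to naturally reductive spaces of any signature, with any gauge group. Since the holonomy algebra drops out, the result can be expanded in general. Formula (7.3) thereby answers the question raised in [1] about the explicit covariantly constant terms of the HMDS-coefficients.

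Several questions remain open. We have not determined the best exponent in (7.6). For $T\ne0$ the Levi-Civita connection on tensor bundles does not in general satisfy (1.3), so the Hodge Laplacian on forms is not covered in that case. Finally, our Lorentzian statements concern the local coefficients. The choice of vacuum state and the resummation of the series require global information.
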